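\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assE}{Assumption E}
\newtheorem*{assI}{Assumption I}
\newtheorem*{assV}{Assumption V}
\newtheorem*{assC}{Assumption C}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\dist}{\mathsf{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}

\title{\bf Wild Bootstrap Validity for Self-normalized Changepoint Tests: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A change in the mean of a dependent and heteroscedastic series can be tested for without tuning parameters: Pe\v{s}ta and Wendler showed that the wild bootstrap is almost surely valid for two self-normalized CUSUM statistics. We give a short proof of their theorem, under the hypothesis and under local and fixed alternatives. Summation by parts reduces the convergence of the bootstrap variance to the ergodic theorem, and an exact representation of the statistics removes the discretization estimates. No truncation, moment inequality, or mixing rate is used, so the theorem holds for all stationary ergodic errors with finite variance. The same two lemmas yield the null distribution and the consistency of the tests and of the changepoint estimator.
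\end{abstract}

\section{Main goals}

A test for a \emph{changepoint} in the mean has to tell a shift from the fluctuation of the errors. When the errors are correlated and their variance moves over time, that fluctuation depends on an unknown constant, the \emph{long-run variance}, and on an unknown function, the \emph{variance profile}. \citet{PW} cancel the constant by \emph{self-normalization} and recover the function by the \emph{wild bootstrap}. Their main result, Theorem~3.3, gives the almost sure conditional limit of the bootstrap statistics. Under the hypothesis, it is also the limit of the original statistics.

Two steps take up most of their proof. The first is the uniform almost sure convergence of the bootstrap variance (their Proposition~A.6). It is obtained by truncating a triangular array, applying a fourth moment inequality for mixing variables and a maximal inequality, and using the Borel--Cantelli lemma twice, once along dyadic blocks. The second is the passage from the discrete statistics to continuous functionals (their Propositions~A.3 and~A.4 and Lemma~A.5). It requires, for each statistic, a comparison of the largest error with the smallest denominator.

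Our aim is to replace both steps by \emph{deterministic} arguments. For the first, the array consists of one stationary sequence multiplied by weights of bounded variation. Summation by parts removes such weights path by path, and what remains is the law of large numbers for the errors and their squares. For the second, both statistics are \emph{exactly} functionals of one function of two variables, whose arguments are rounded to a grid. Uniform continuity takes care of the rounding.

Several ingredients are known. Ratio and self-normalized tests for a change in the mean go back to \citet{HHH} and \citet{SZ}, and the wild bootstrap to \citet{Wu}. \citet{RS} combined self-normalization with the wild bootstrap in regression. From \citet{PW} we keep the continuous mapping scheme and the representation of the bootstrap process as a time-changed Wiener process; for the latter, see also \citet{CT}. Summation by parts is a familiar way of carrying a Gaussian approximation over to heteroscedastic errors, cf.~\citet{ZL} and \citet{GHK}. We use it in that way for the null distribution, where \citet{PW} quote the heteroscedastic invariance principle of \citet{Cav}. Recently, \citet{HM} built different self-normalized tests from distances between the partial sum process and piecewise affine functions. Our contribution is the replacement of the two steps above, together with the weaker assumptions that result.

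Section~\ref{sec:model} recalls the model and the statistics. Section~\ref{sec:main} states the four theorems of \citet{PW} under these weaker assumptions, with their original numbers. After a brief conclusion, the appendix gives complete proofs.

\section{Stochastic model and methods}\label{sec:model}

\subsection{Changepoint model}

The observations are
\[
Y_{n,k}=\mu+\delta_n\ind\{k>\tau_n\}+\sigma(k/n)\eps_k,\qquad k=1,\ldots,n,
\]
where $\mu$, $\delta_n$, $\tau_n$, and the function $\sigma$ are non-random and unknown. One tests $\mathcal H_0:\tau_n=n$ against $\mathcal H_1:\tau_n<n,\ \delta_n\ne0$.

\subsection{Test statistics}

Put $V_n(k):=\sum_{i=1}^kY_{n,i}$ and $\widetilde V_n(k):=V_n(n)-V_n(k)$. The CUSUM of the whole sample and the CUSUMs of its two parts after a split at $k$ are
\[
C_n(k):=V_n(k)-\frac knV_n(n),\qquad
D_n(k,i):=\begin{cases}V_n(i)-\frac ikV_n(k),&i\le k;\\[2pt]
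\widetilde V_n(i)-\frac{n-i}{n-k}\widetilde V_n(k),&i>k.\end{cases}
\]
The \emph{self-normalized statistics} of \citet{PW} are
\[
\sQ(V_n):=\max_{1\le k\le n}\frac{|C_n(k)|}{\max\limits_{1\le i\le k}|D_n(k,i)|+\max\limits_{k<i\le n}|D_n(k,i)|},\qquad
\sR(V_n):=\sum_{k=1}^n\frac{C_n(k)^2}{\sum_{i=1}^nD_n(k,i)^2}.
\]
Empty maxima are zero, $0/0:=0$, and $x/0:=\infty$ for $x>0$.

To describe the limits, let $w$ be a bounded function on $[0,1]$ with $w(0)=0$. For $t,s\in[0,1]$, set $K_w(t,t):=0$ and
\begin{equation}\label{eq:K}
K_w(t,s):=\begin{cases}w(s)-\frac stw(t),&s<t;\\[2pt]
w(s)-w(1)-\frac{1-s}{1-t}\{w(t)-w(1)\},&s>t.\end{cases}
\end{equation}
Thus $K_w(t,\cdot)$ is $w$ minus the \emph{broken line} that interpolates $w$ at $0$, $t$, and $1$. In particular, $K_w(1,t)=w(t)-tw(1)$. For a bounded measurable function $K$ on $[0,1]^2$, let
\begin{align*}
M_K(t)&:=\sup_{s\le t}|K(t,s)|+\sup_{s\ge t}|K(t,s)|,&
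\Phi(K)&:=\sup_{0\le t\le1}\frac{|K(1,t)|}{M_K(t)},\\
I_K(t)&:=\int_0^1K(t,s)^2\ud s,&
\Psi(K)&:=\int_0^1\frac{K(1,t)^2}{I_K(t)}\ud t.
\end{align*}
The \emph{limit functionals} of \citet{PW} are $\sS(w):=\Phi(K_w)$ and $\sT(w):=\Psi(K_w)$. Neither they nor the statistics change when their argument is multiplied by a non-zero constant, or when a multiple of the identity function is added to it.

\section{Main results}\label{sec:main}

\subsection{Assumptions}

Below, $W$ is a standard Wiener process on $[0,\infty)$, $\|\cdot\|$ is the supremum norm, $[x]$ is the integer part of $x$, and $\lceil x\rceil$ is the smallest integer not less than $x$. Limits are taken as $n\to\infty$. The bootstrap theorem needs only the following two conditions.

\begin{assE}
The sequence $\{\eps_k\}_{k\ge1}$ is strictly stationary and ergodic, $\E\eps_1=0$, and $\E\eps_1^2=1$.
\end{assE}

\begin{assV}
The function $\sigma$ has bounded variation on $[0,1]$, and $\varsigma^2:=\int_0^1\sigma^2(s)\ud s>0$.
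\end{assV}

The other theorems use the ordinary invariance principle for the unweighted errors. For consistency, the change must also not be too small.

\begin{assI}
For some $\lambda\in(0,\infty)$, the processes $U_n(t):=(\lambda n)^{-1/2}\sum_{k=1}^{[nt]}\eps_k$ converge weakly to $W$ in the Skorokhod space $\dist[0,1]$.
\end{assI}

\begin{assC}
$|\delta_n|\sqrt n\to\infty$.
\end{assC}

These conditions \emph{follow from those of} \citet{PW}. Assumption~C is theirs. Their $\sigma$ is positive and piecewise Lipschitz with finitely many discontinuities, which gives Assumption~V. Their errors are strictly stationary and $\alpha$-mixing, with mean zero, variance one, and $\lambda:=1+2\sum_{k\ge1}\E\eps_1\eps_{k+1}\in(0,\infty)$. Among other things, they require $\E|\eps_1|^p<\infty$ and $\sum_k\alpha(k)^{2(1/r-1/p)}<\infty$ for some $2<r\le p$.

Such errors satisfy Assumption~E. Indeed, an invariant event is determined by $\eps_m,\eps_{m+1},\ldots$ for every $m$. By mixing, it is independent of each finite initial segment, and hence of itself. They also satisfy Assumption~I, by the classical invariance principle of \citet{OY}. That theorem asserts Assumption~I for every centered strictly stationary sequence with $\lambda>0$, $\E|\eps_1|^p<\infty$, and $\sum_k\alpha(k)^{1-2/p}<\infty$ for some $p>2$. The last series converges here because $2(1/r-1/p)<1-2/p$.

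\subsection{Asymptotic distribution of the test statistics}

Write $\eta(t):=\varsigma^{-2}\int_0^t\sigma^2(s)\ud s$ for the variance profile and $W_\eta:=W\circ\eta$.

\begin{theorem}[Under the null]\label{thm:null}
If Assumptions I and V and the hypothesis $\mathcal H_0$ hold, then
\[
\big(\sQ(V_n),\sR(V_n)\big)\xrightarrow{\dist}\big(\sS(W_\eta),\sT(W_\eta)\big).
\]
\end{theorem}

\begin{theorem}[Under the alternative]\label{thm:alt}
If Assumptions I, V, and C hold and $\tau_n=[n\zeta]$ with $\zeta\in(0,1)$, then $\sQ(V_n)\xrightarrow{\prob}\infty$ and $\sR(V_n)\xrightarrow{\prob}\infty$.
\end{theorem}

The null limit does not involve $\lambda$. It does involve $\eta$, which is why resampling is needed.

\subsection{Wild bootstrap}

Let $X_1,X_2,\ldots$ be i.i.d.\ $\mathsf N(0,1)$ multipliers, independent of the observations. With $\bar Y_n:=V_n(n)/n$, the \emph{bootstrap cumulative sums} are
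\[
V_n^\star(k):=\sum_{i=1}^k(Y_{n,i}-\bar Y_n)X_i.
\]

\begin{theorem}[Wild bootstrap validity]\label{thm:boot}
Let Assumptions E and V hold. Then, almost surely, conditionally on the array $\{Y_{n,k}\}$,
\[
\big(\sQ(V_n^\star),\sR(V_n^\star)\big)\xrightarrow{\dist}\big(\sS(Z),\sT(Z)\big)
\]
in each of the following cases.
\begin{enumerate}
\item[(i)] $\mathcal H_0$ holds, or $\mathcal H_1$ holds with $\delta_n\to0$ and arbitrary $\tau_n$. Here $Z=W_\eta$.
\item[(ii)] $\mathcal H_1$ holds with $\delta_n\equiv\delta\neq0$ and $\tau_n=[n\zeta]$, $\zeta\in(0,1)$. Here $Z=W_\eta-\frac\delta\varsigma B_\zeta$, where $B_\zeta(t):=B(\min\{t,\zeta\})-\zeta B(t)$ and $B$ is a standard Wiener process independent of $W$.
\end{enumerate}
\end{theorem}

So the bootstrap reproduces the null limit under the hypothesis and under local alternatives, and it has a finite limit under fixed alternatives.

\subsection{Changepoint estimator}

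The \emph{estimator} of \citet{PW} can be written as
\[
\hat\tau_n:=\operatorname*{argmax}_{1\le k\le n}\frac{|C_n(k)|+|C_n(n-k)|}{\max\limits_{1\le i\le k}|D_n(k,i)|+\max\limits_{k<i\le n}|D_n(k,i)|},
\]
because $\widetilde V_n(n-k)-\frac knV_n(n)=-C_n(n-k)$. Ties may be broken by any rule.

\begin{theorem}[Estimator's consistency]\label{thm:est}
Under the conditions of Theorem~\ref{thm:alt}, $\hat\tau_n/n\xrightarrow{\prob}\zeta$.
\end{theorem}

\section{Conclusions}

The bootstrap limit is a property of a single realization of the errors. Our proof applies to every sequence of real numbers $\eps_k$ whose averages tend to $0$ and whose mean squares tend to $1$. In particular, one exceptional null set serves all scale functions and all the alternatives of Theorem~\ref{thm:boot}. Mixing rates and higher moments are needed only for the original statistics, and there only to secure the stationary invariance principle.

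\appendix
\section{Appendix}

We use three textbook facts.
\begin{itemize}
\item \emph{Birkhoff's ergodic theorem.} Under Assumption~E, $n^{-1}\sum_{k=1}^nf(\eps_k)\to\E f(\eps_1)$ almost surely whenever $\E|f(\eps_1)|<\infty$.
\item \emph{Skorokhod's representation.} If random elements of $\dist[0,1]$ converge weakly to a process with continuous paths, then they and their limit have copies on one probability space for which the convergence is uniform on $[0,1]$ at every sample point \citep[Theorem~6.7 and Section~12]{Bil}.
\item Almost every path of $W$ has unbounded variation on every non-degenerate interval.
\end{itemize}

\subsection{Auxiliary lemmas and a corollary}

Both lemmas are deterministic. Call an array of real numbers $z_{n,k}$, $1\le k\le n$, \emph{negligible} if $\max_{m\le n}|\sum_{k=1}^mz_{n,k}|\to0$.

\begin{lemma}\label{lem:abel}
If $z_{n,k}$ is negligible and $\max_k|g_{n,k}|+\sum_{k<n}|g_{n,k+1}-g_{n,k}|$ is bounded in $n$, then $g_{n,k}z_{n,k}$ is negligible. Under Assumption~V, this applies to $g_{n,k}=\sigma_{n,k}:=\sigma(k/n)$.
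\end{lemma}

\begin{proof}
With $s_{n,m}:=\sum_{k=1}^mz_{n,k}$, summation by parts gives
\[
\sum_{k=1}^mg_{n,k}z_{n,k}=g_{n,m}s_{n,m}-\sum_{k=1}^{m-1}(g_{n,k+1}-g_{n,k})s_{n,k}.
\]
The modulus of the right-hand side is at most a constant times $\max_k|s_{n,k}|$.
\end{proof}

For a bounded function $w_n$ on $[0,1]$ with $w_n(0)=0$, let $\sQ_n(w_n)$ and $\sR_n(w_n)$ be the two statistics computed with $w_n(k/n)$ in place of $V_n(k)$. Put
\[
K_n(t,s):=K_{w_n}\big(\lceil nt\rceil/n,\lceil ns\rceil/n\big).
\]
For $\lceil nt\rceil=k\ge1$ and $\lceil ns\rceil=i$, we then have $K_n(1,t)=C_n(k)$ and $|K_n(t,s)|=|D_n(k,i)|$. The latter vanishes for $i=0$ and $i=k$. Hence $M_{K_n}(t)$ and $nI_{K_n}(t)$ are the $k$th denominators of the two statistics. Each $k$ corresponds to a $t$-interval of length $1/n$, and $t=0$ contributes zero. This gives the exact identities
\begin{equation}\label{eq:exact}
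\sQ_n(w_n)=\Phi(K_n),\qquad\sR_n(w_n)=\Psi(K_n).
\end{equation}

\begin{lemma}\label{lem:grid}
Let $w_n(0)=0$ and $\|w_n-w\|\to0$, where $w$ is continuous.
\begin{enumerate}
\item[(a)] $K_w$ is continuous on $[0,1]^2$, and $K_n\to K_w$, $M_{K_n}\to M_{K_w}$, $I_{K_n}\to I_{K_w}$ uniformly.
\item[(b)] If $w$ has unbounded variation, then $\sQ_n(w_n)\to\sS(w)<\infty$ and $\sR_n(w_n)\to\sT(w)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both expressions in \eqref{eq:K} vanish at $s=t$, so continuity is in question only at $(0,0)$ for the first and at $(1,1)$ for the second. There it follows from the bounds $|w(s)|+|w(t)|$ and $|w(s)-w(1)|+|w(t)-w(1)|$, respectively. The map $f\mapsto K_f$ is linear and $\|K_f\|\le2\|f\|$, since linear interpolation does not increase the supremum norm. Therefore
\[
|K_n(t,s)-K_w(t,s)|\le2\|w_n-w\|+\big|K_w\big(\lceil nt\rceil/n,\lceil ns\rceil/n\big)-K_w(t,s)\big|,
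\]
which tends to zero uniformly because $K_w$ is uniformly continuous. The other two limits follow.

(b) The continuous function $I_{K_w}$ has no zero, for otherwise $w$ would be a broken line and have bounded variation. So $I_{K_w}$ and $M_{K_w}\ge I_{K_w}^{1/2}$ are bounded away from zero on $[0,1]$. By~(a), the ratios in $\Phi(K_n)$ and $\Psi(K_n)$ converge uniformly to the bounded ratios in $\Phi(K_w)$ and $\Psi(K_w)$. Now use~\eqref{eq:exact}.
\end{proof}

\begin{corollary}\label{cor:gauss}
Let $a_{n,k}$ be real numbers such that $\{a_{n,k}^2-f(k/n)\}/n$ is negligible, where $f\ge0$ has bounded variation. Put $v(t):=\int_0^tf(s)\ud s$ and suppose $v(1)>0$. Let
\[
G_n(t):=\frac1{\sqrt n}\sum_{k=1}^{[nt]}a_{n,k}X_{n,k},\qquad X_{n,1},\ldots,X_{n,n}\ \text{i.i.d.}\ \mathsf N(0,1).
\]
If random elements $w_n$ of $\dist[0,1]$ satisfy $w_n(0)=0$ and $\|w_n-G_n\|\xrightarrow{\prob}0$, then
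\[
\big(\sQ_n(w_n),\sR_n(w_n)\big)\xrightarrow{\dist}\big(\sS(W\circ v),\sT(W\circ v)\big).
\]
\end{corollary}

\begin{proof}
The Riemann sums $n^{-1}\sum_{k=1}^{[nt]}f(k/n)$ equal $v(t)+O(1/n)$ uniformly in $t$, so $v_n(t):=n^{-1}\sum_{k=1}^{[nt]}a_{n,k}^2\to v(t)$ uniformly. The step processes $G_n$ and $W\circ v_n$ have the same law, as their jumps are independent centered normal variables with the same variances. Since $W$ is uniformly continuous on bounded intervals, $\|W\circ v_n-W\circ v\|\to0$. Hence $G_n$, and with it $w_n$, converges weakly to $W\circ v$.

The paths of $W\circ v$ are continuous. Their variation equals that of $W$ on $[0,v(1)]$, which is almost surely infinite. Pass to Skorokhod's representation and apply Lemma~\ref{lem:grid}(b) to each path.
\end{proof}

\subsection{Proofs of the main results}

Theorems~\ref{thm:null}, \ref{thm:alt}, and~\ref{thm:est} depend only on the law of $(\eps_1,\ldots,\eps_n)$ for each $n$. In their proofs, Assumption~I and Skorokhod's representation allow us to replace this vector by a copy $(\eps_{n,1},\ldots,\eps_{n,n})$ such that, at every sample point,
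\begin{equation}\label{eq:coupling}
\sup_{0\le t\le1}|U_n(t)-W(t)|\to0.
\end{equation}
The proof of Theorem~\ref{thm:boot} uses the original errors and is independent of the other three.

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Let $X_{n,k}:=\sqrt n\{W(k/n)-W((k-1)/n)\}$. By \eqref{eq:coupling}, the array $(\lambda^{-1/2}\eps_{n,k}-X_{n,k})/\sqrt n$ is negligible. By Lemma~\ref{lem:abel}, it stays so after multiplication by $\sigma_{n,k}$. Thus Corollary~\ref{cor:gauss} applies with
\[
a_{n,k}=\sigma_{n,k},\qquad f=\sigma^2,\qquad w_n(t)=(\lambda n)^{-1/2}\{V_n([nt])-\mu[nt]\}.
\]
Here $\sQ_n(w_n)=\sQ(V_n)$, $\sR_n(w_n)=\sR(V_n)$, and $W\circ v$ has the law of $\varsigma W_\eta$. The factor $\varsigma$ cancels in $\sS$ and $\sT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
By \eqref{eq:coupling} and Assumption~C, $\eps_{n,k}/(n\delta_n)$ is negligible. So Lemma~\ref{lem:abel} gives, uniformly in $t$,
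\[
w_n(t):=\frac{V_n([nt])-\mu[nt]}{n\delta_n}\longrightarrow h(t):=(t-\zeta)^+,
\]
and Lemma~\ref{lem:grid}(a) applies. We have $K_h(1,\zeta)=-\zeta(1-\zeta)\ne0$. Since $h$ has a corner at $\zeta$, also $I_{K_h}(t)>0$ for $t\ne\zeta$. Finally, $h_t(s):=(s-t)^+$ satisfies $K_{h_t}(t,\cdot)=0$, whence
\[
|K_h(t,s)|=|K_{h-h_t}(t,s)|\le2\|h-h_t\|\le2|t-\zeta|.
\]
In particular, $M_{K_h}(\zeta)=0$. By \eqref{eq:exact} and Fatou's lemma, at every sample point,
\begin{equation}\label{eq:explode}
\sQ(V_n)\ge\frac{|K_n(1,\zeta)|}{M_{K_n}(\zeta)}\to\infty,\qquad
\liminf_{n\to\infty}\sR(V_n)\ge\int_0^1\frac{K_h(1,t)^2}{4(t-\zeta)^2}\ud t=\infty.
\end{equation}
This proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
By the ergodic theorem, almost surely $\sum_{k=1}^m\eps_k=o(m)$ and $\sum_{k=1}^m(\eps_k^2-1)=o(m)$ as $m\to\infty$. Fix such a realization. Since $s_m=o(m)$ implies $\max_{m\le n}|s_m|=o(n)$, the arrays $\eps_k/n$ and $(\eps_k^2-1)/n$ are negligible. By Lemma~\ref{lem:abel}, so are $\sigma_{n,k}\eps_k/n$ and $\sigma_{n,k}^2(\eps_k^2-1)/n$.

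The centered observations are
\[
a_{n,k}:=Y_{n,k}-\bar Y_n=\sigma_{n,k}\eps_k-d_{n,k},\qquad
d_{n,k}:=\delta_n\Big(\ind\{k\le\tau_n\}-\frac{\tau_n}n\Big)+\frac1n\sum_{j=1}^n\sigma_{n,j}\eps_j.
\]
The last average tends to zero. Hence $\max_k|d_{n,k}-g(k/n)|\to0$, where $g:=0$ in case~(i) and $g(s):=\delta(\ind\{s\le\zeta\}-\zeta)$ in case~(ii). Put $f:=\sigma^2+g^2$ and expand
\[
\frac{a_{n,k}^2-f(k/n)}n=\frac{\sigma_{n,k}^2(\eps_k^2-1)}n-2d_{n,k}\frac{\sigma_{n,k}\eps_k}n+\frac{d_{n,k}^2-g^2(k/n)}n.
\]
We have seen that the first array on the right is negligible. The second is negligible by Lemma~\ref{lem:abel}, because the $d_{n,k}$ are bounded and change their value at most once in each row. The third is negligible because its entries are $o(1/n)$ uniformly in $k$.

Given the observations, the $a_{n,k}$ are constants and the multipliers are i.i.d.\ $\mathsf N(0,1)$. Corollary~\ref{cor:gauss}, with $w_n(t)=G_n(t)=n^{-1/2}V_n^\star([nt])$, yields the conditional limit $(\sS(W\circ v),\sT(W\circ v))$, where
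\[
v(t)=\varsigma^2\eta(t)+\int_0^tg^2(s)\ud s.
\]
In both cases, $\varsigma Z(t)=\varsigma W_\eta(t)-\int_0^tg(s)\ud B(s)$. This is a continuous centered Gaussian process with independent increments and variance $v(t)$, so it has the law of $W\circ v$. The factor $\varsigma$ cancels in $\sS$ and $\sT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Take $w_n$ and $h$ from the proof of Theorem~\ref{thm:alt} and fix a sample point. For $t\in(0,1]$, the value at $k=\lceil nt\rceil$ of the ratio that defines $\hat\tau_n$ lies between
\[
\frac{|K_n(1,t)|}{M_{K_n}(t)}\qquad\text{and}\qquad\frac{4\|w_n\|}{M_{K_n}(t)}.
\]
At $t=\zeta$, the lower bound tends to infinity by \eqref{eq:explode}. Let $\gamma>0$. On the compact set $\{t\in[0,1]:|t-\zeta|\ge\gamma\}$, the continuous function $I_{K_h}$ is positive, so $M_{K_h}\ge I_{K_h}^{1/2}$ is bounded away from zero. By Lemma~\ref{lem:grid}(a), the upper bound is at most a constant on this set for all large $n$. Hence, eventually, every maximizer $k$ satisfies $|k/n-\zeta|<\gamma$.
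\end{proof}

\end{document}
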